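\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\newcommand{\fO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\Wone}{\ensuremath{\mathsf{W}[1]}}
\DeclareMathOperator{\cut}{cut}

\title{Inapproximability of Counting Homomorphisms from Bicliques and Hypercubes}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\hideLIPIcs

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
Counting homomorphisms from a small pattern graph $H$ to an $n$-vertex graph $G$ is a basic task in database theory and network analysis.
Exact counting is tractable precisely for patterns of bounded treewidth (Dalmau and Jonsson, 2004), whereas deciding existence is trivial for every bipartite pattern.
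Bulatov and \v{Z}ivn\'y (2020) asked whether approximation makes any further patterns tractable.
Their lower bound requires grids with pendant vertices in prescribed places, and so it does not apply to patterns such as bicliques and hypercubes.

We prove lower bounds for all bipartite patterns with a spanning biregular subgraph of large degree, under the randomised Satisfiability Hypothesis (also called Weak ETH).
For $K_{k,k}$, no algorithm achieves the factor $n^{k^\beta}$ in time $2^{k^{\fO(1)}}\cdot n^{\fO(k^\alpha)}$ when $\alpha<1/2$ and $\alpha+\beta<1$.
In comparison, the factor $n^{k/2}$ is achievable in linear time, and exact counting takes time $n^{k+\fO(1)}$.
The same running time is ruled out for $k$-dimensional hypercubes, which therefore admit no fully polynomial randomised approximation scheme.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{homomorphism} from a graph $H$ to a graph $G$ is a map $V(H)\to V(G)$ that sends edges to edges.
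We write $\hom(H,G)$ for the number of these maps, and we call $H$ the \emph{pattern} and $G$ the \emph{target}.
Homomorphism counts are the sizes of self-joins of a binary relation.
For bicliques and hypercubes, they also define graph norms used in extremal combinatorics~\cite{Hatami10}.

For a class $\cC$ of graphs, the problem $\#\textsc{Hom}(\cC)$ is to compute $\hom(H,G)$ from a pattern $H\in\cC$ and an arbitrary target $G$.
We first recall what is known about its dependence on $\cC$.

\subparagraph{Detection and exact counting.}
If $\cC$ has bounded treewidth, then dynamic programming solves $\#\textsc{Hom}(\cC)$ in polynomial time.
Dalmau and Jonsson~\cite{DalmauJ04} proved that all other recursively enumerable classes are $\#\Wone$-hard.
The criterion for detection is different: Grohe~\cite{Grohe07} showed that it is the treewidth of the \emph{cores} of the patterns.
The two criteria are furthest apart on bipartite patterns, which map to every graph with an edge.

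\subparagraph{Approximate counting.}
An approximation algorithm also solves detection, so the boundary for approximate counting lies between these two criteria.
Bulatov and \v{Z}ivn\'y~\cite{BulatovZ20} asked whether any class of unbounded treewidth can be approximated efficiently.
They considered both fully polynomial randomised approximation schemes (FPRAS) and their fixed-parameter analogues (FPTRAS).
They ruled out both, assuming $\FPT\ne\Wone$ under randomised reductions, for classes that contain all \emph{fan-grids}.
These are grids with many leaves attached at twelve specified vertices.
The leaves pin those vertices to the intended parts of the target, and nothing of this kind is available in a regular pattern.

Focke, Goldberg, Roth and \v{Z}ivn\'y~\cite{FockeGRZ24} classified approximate counting for conjunctive queries according to their underlying hypergraphs.
Their lower bounds allow a different relation on every edge, which already makes detection hard.
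They therefore do not extend to bipartite patterns with a single edge relation.

\subparagraph{Finding bicliques.}
When $k$ is a sufficiently large polynomial in $n$, the $k$-th root of $\hom(K_{k,k},G)$ determines the maximum number of edges in a biclique of $G$.
Computing that number is \NP-hard by a result of Peeters~\cite{Peeters03}, and so the class of all bicliques has no FPRAS unless $\NP=\mathsf{RP}$.
This argument needs degrees that are large compared with the target.
It says nothing when the pattern is much smaller than the target, or when its degree is logarithmic in its size, as in a hypercube.

For small $k$, Lin~\cite{Lin18} proved that finding $K_{k,k}$ as a subgraph is \Wone-hard.
Hardness of approximation for bicliques and dense subgraphs was obtained by Amb\"uhl, Mastrolilli and Svensson~\cite{AmbuhlMS11}, by Manurangsi~\cite{Manurangsi17}, and by Chalermsook et al.~\cite{ChalermsookCKLMNT20}.
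Hardness of finding a biclique does not by itself transfer to homomorphisms, since the count may be dominated by maps that collapse one side of the pattern.

\subparagraph{Complexity assumptions.}
Several of these results were stated under the Exponential Time Hypothesis (ETH) or its gap version.
ETH was refuted in October 2026; see~\cite{Brunner26,Witness26}.
We use neither of them.
We assume instead the weaker \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{StearnsH90}, which Brunner et al.~\cite{Brunner26} propose as a replacement.

\subsection*{Our contribution}

Let $H$ be a bipartite graph with sides $A$ and $B$, where $|A|\le|B|$.
We call $H$ \emph{$k$-spread} if it has a spanning subgraph in which all vertices of $B$ have degree $k$ and all vertices of $A$ have one common degree.
A sequence $H_1,H_2,\dots$ is \emph{admissible} if $H_k$ is $k$-spread and can be constructed, together with its sides, in time $2^{k^{\fO(1)}}$.
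Examples include the bicliques $K_{k,k}$, the unbalanced bicliques $K_{k,2^k}$ and the $k$-dimensional hypercubes.
The $k$-dimensional grids of a fixed even side length also qualify, because they can be partitioned into hypercubes.

\begin{restatable}{theorem}{mainresult}\label{thm:main}
Let $H_1,H_2,\dots$ be an admissible sequence, and let $a_k$ be the size of the smaller side of $H_k$.
Let $0<\alpha<1/2$ and $0<\beta<1-\alpha$.
Assuming SH, no randomised algorithm approximates $\hom(H_k,G)$ for $n$-vertex graphs $G$ within the factor $n^{a_k/k^{1-\beta}}$ in time $2^{k^{\fO(1)}}\cdot n^{\fO(k^\alpha)}$.
\end{restatable}

Since $a_k\ge k$, this factor is at least $2$ whenever $n\ge2$.
We therefore obtain the following answer to the FPRAS question of Bulatov and \v{Z}ivn\'y for these patterns.

\begin{corollary}\label{cor:fpras}
Assume SH.
If $\cC$ contains an admissible sequence, then $\#\textsc{Hom}(\cC)$ has no FPRAS.
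In particular, this holds for the class of hypercubes.
If moreover $|V(H_k)|\le k^{\fO(1)}$, as for $K_{k,k}$, then there is no FPTRAS whose dependence on the pattern is $2^{|V(H)|^{\fO(1)}}$.
\end{corollary}

As $\beta$ approaches $1$, the exponent of the error in \cref{thm:main} comes within a factor $k^{\eps}$ of a trivial bound.
Indeed, if $G$ has maximum degree $\Delta\ge1$, then $\Delta^{|B|}\le\hom(H,G)\le n^{|A|}\Delta^{|B|}$, which gives an $n^{|A|/2}$-approximation in linear time.
For bicliques, the exponent of the running time is optimal up to squaring and an $\eps$ loss, since enumerating the images of the smaller side takes time $n^{k+\fO(1)}$.

Our results do not settle the question of Bulatov and \v{Z}ivn\'y in full.
They do not cover patterns of bounded degree, and they do not exclude an FPTRAS with arbitrary dependence on the pattern.

In \cref{sec:bicliques}, we turn a \textsc{Max-Cut} instance into a graph of subexponential size whose bicliques correspond to cuts.
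Its vertices are small subsets of the instance, as in birthday repetition~\cite{AaronsonIM14,Manurangsi17}.
The encoding of a cut by choices between two sides of a bipartite graph goes back to hardness proofs for the hard-core model~\cite{DyerFJ02,Sly10}.
We inflate the vertices so that all cuts tie to first order, and the second-order term measures the size of the cut.
In \cref{sec:counting}, we show that the best biclique controls the number of homomorphisms from every spread pattern.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Graphs and approximation.}
All graphs are finite and simple.
For a vertex set $S$ of a graph $\Gamma$, let $e(S)$ be the number of edges inside $S$, and let $\cut(S)$ be the number of edges with exactly one end in $S$.
A \emph{biclique} of a bipartite graph with sides $L$ and $R$ is a pair of sets $X\subseteq L$, $Y\subseteq R$ with all edges between them present.

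An algorithm approximates a number $z$ \emph{within the factor $\rho$} if, with probability at least $2/3$, its output lies between $z/\rho$ and $\rho z$.
An FPRAS achieves the factor $1+\eps$ in time polynomial in the input size and $1/\eps$.
An FPTRAS may take longer by a factor that depends only on the pattern.

\subparagraph{The Satisfiability Hypothesis.}
We use SH in its randomised form: for every $\eps>0$, no bounded-error randomised algorithm decides \textsc{3-SAT} on formulas with $s$ clauses in time $2^{\fO(s^{1-\eps})}$.
Our reduction is deterministic, so the deterministic form suffices for lower bounds against deterministic algorithms.

The starting point is Dinur's PCP of nearly linear size~\cite{Dinur07}, composed with the linear-size reductions of Papadimitriou and Yannakakis~\cite{PapadimitriouY91}.

\begin{theorem}[\cite{Dinur07,PapadimitriouY91}]\label{thm:pcp}
There are a positive integer $D$, a rational $\delta\in(0,1)$ and a polynomial-time algorithm with the following property.
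It maps a $3$-CNF formula with $s$ clauses to an integer $c$ and a graph $\Gamma$ of maximum degree at most $D$ on $N\le s\cdot(\log s)^{\fO(1)}$ vertices.
If the formula is satisfiable, then $\cut(S)\ge c$ for some $S$.
Otherwise, $\cut(S)\le c-\delta N$ for every $S$.
\end{theorem}

We fix $D$ and $\delta$ from now on.
We call $(\Gamma,c)$ a \emph{yes-instance} in the first case and a \emph{no-instance} in the second.

\subparagraph{Random subsets.}
Let $S\subseteq V(\Gamma)$, and include each vertex of $S$ in a random set independently with probability $p\le1/2$.
Let $P(S)$ be the probability that this set is independent.
The inequalities of Harris and Janson (see~\cite[Theorem 8.1.1]{AlonS16}) state that
\[
(1-p^2)^{e(S)}\le P(S)\le\exp\bigl(-p^2e(S)+p^3t(S)\bigr),
\]
where $t(S)$ counts the unordered pairs of edges inside $S$ that share a vertex.
We have $t(S)\le D^2N$, $e(S)\le DN$ and $1-p^2\ge\exp(-p^2-p^4)$.
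Hence
\begin{equation}\label{eq:janson}
\bigl|\ln P(S)+p^2e(S)\bigr|\le D^2p^3N.
\end{equation}

We also need to discard large sets.
Suppose that the $N$ vertices have weights $x_v\in[0,x]$, and that $h\ge 6xN$ is a positive integer.
Then
\begin{equation}\label{eq:tail}
\sum_{|J|>h}\ \prod_{v\in J}x_v\le\sum_{j>h}\Bigl(\frac{\mathrm{e}xN}{j}\Bigr)^j\le\sum_{j>h}2^{-j}=2^{-h}.
\end{equation}

\subparagraph{Comparing patterns with bicliques.}
Finner's inequality~\cite{Finner92} concerns a finite set $\Omega$ and a family of subsets $A_v$ of a finite set $A$ that covers each element of $A$ exactly $d$ times.
It states that any nonnegative functions $f_v$ on $\Omega^{A_v}$ satisfy
\[
\sum_{x\in\Omega^A}\prod_v f_v(x|_{A_v})\le\prod_v\Bigl(\sum_{y\in\Omega^{A_v}}f_v(y)^d\Bigr)^{1/d}.
\]
The following consequence is essentially the inequality of Galvin and Tetali~\cite{GalvinT04}, which extends work of Kahn~\cite{Kahn01}.
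We include its short proof.

\begin{lemma}\label{lem:compare}
Let $H$ be $k$-spread with sides $A$ and $B$, and put $d=k|B|/|A|$.
Then every graph $G$ satisfies $\hom(H,G)\le\hom(K_{k,d},G)^{|A|/k}$.
\end{lemma}
\begin{proof}
Deleting edges of $H$ cannot decrease the count.
We may thus assume that the vertices of $B$ have degree $k$ and those of $A$ have degree $d$.
For $y\in V(G)^k$, let $f(y)$ be the number of common neighbours of the entries of $y$.
Writing $A_v$ for the neighbourhood of $v\in B$, we get
\[
\hom(H,G)=\sum_{x\in V(G)^A}\prod_{v\in B}f(x|_{A_v})\le\Bigl(\sum_{y\in V(G)^k}f(y)^d\Bigr)^{|B|/d}.
\]
The last sum equals $\hom(K_{k,d},G)$, and $|B|/d=|A|/k$.
\end{proof}

\section{Hardness of finding large bicliques}\label{sec:bicliques}

Suppose that the sides of a pattern have sizes $a$ and $\tau a$.
A biclique $(X,Y)$ of the target then accounts for $|X|^a|Y|^{\tau a}$ homomorphisms.
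We accordingly define its \emph{$\tau$-value} as $\ln|X|+\tau\ln|Y|$.

The next theorem produces a gap in the maximum $\tau$-value.
It also bounds the number of maximal bicliques, which is what allows us to pass to counting.
The parameter $q$ trades the size of the graph against the size of the gap.
Put $q_0=32(D^2+4)/\delta$.

\begin{theorem}\label{thm:biclique}
Let $(\Gamma,c)$ be an instance with $N$ vertices, and let $q$ be an integer with $q_0\le q\le N^{1/3}$.
Let $\tau\ge1$ be a ratio of two positive integers that are at most $\exp(N^{1/3})$.
Put
\[
g=\frac{\delta N}{32q^2}.
\]
In time $\exp(\fO((N/q)\ln q))$, we can construct a rational number $M$ and a bipartite graph $G$ with bicliques $(X_S,Y_S)$, one for each $S\subseteq V(\Gamma)$, such that:
\begin{enumerate}
\item every biclique of $G$ is contained in some $(X_S,Y_S)$;
\item $1\le|X_S|\le|Y_S|$ for every $S$;
\item if $\cut(S)\ge c$, then $(X_S,Y_S)$ has $\tau$-value at least $M+g$;
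\item if $\cut(S)\le c-\delta N$, then $(X_S,Y_S)$ has $\tau$-value at most $M-g$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each vertex of $G$ is labelled by a subset of $V(\Gamma)$, and many vertices may share a label.
A vertex of the left side $L$ is adjacent to a vertex of the right side $R$ exactly when their labels are disjoint.
Let $X_S$ consist of the left vertices whose labels are contained in $S$.
Let $Y_S$ consist of the right vertices whose labels are disjoint from $S$.

Each pair $(X_S,Y_S)$ is a biclique.
An arbitrary biclique $(X,Y)$ is contained in $(X_S,Y_S)$, where $S$ is the union of the labels in $X$.
Thus property~1 holds for any choice of labels.

\subparagraph{Constructing the left side.}
Put $\ell=\lceil6N/q\rceil$ and $p=1/(q+1)$.
For every independent set $I$ of $\Gamma$ with $|I|\le\ell$, including the empty set, create $q^{\ell-|I|}$ left vertices with label $I$.

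To estimate $|X_S|$, consider the sum over independent sets of all sizes,
\[
Z(S)=\sum_{\substack{I\subseteq S\\ I\text{ independent}}}q^{-|I|}=(1+1/q)^{|S|}\cdot P(S).
\]
The second equality holds because $p/(1-p)=1/q$.
We have $Z(S)\ge1$, and by~\eqref{eq:tail} the sets of size greater than $\ell$ contribute at most $1/2$.
Therefore $q^\ell Z(S)/2\le|X_S|\le q^\ell Z(S)$.
Together with~\eqref{eq:janson}, this gives
\begin{equation}\label{eq:left}
\Bigl|\ln|X_S|-\bigl(\ell\ln q+|S|\ln(1+1/q)-p^2e(S)\bigr)\Bigr|\le\frac{D^2N}{q^3}+\ln2.
\end{equation}

\subparagraph{Constructing the right side.}
We choose the multiplicities on the right so as to cancel the dependence on $|S|$ in~\eqref{eq:left}.
For $v\in V(\Gamma)$, let
\[
y_v=\ln(1+1/q)-\tfrac12p^2\deg(v).
\]
Since $\ln(1+1/q)\ge p$ and $q\ge D$, we have $0<y_v\le1/q$.
Put $Q=\lceil\tau\rceil q^3$.
Compute a nonnegative integer $u_v$ within distance $1$ of $Q(\exp(y_v/\tau)-1)$, and let $\mu_v=u_v/Q$.
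The function $\ln(1+x)$ is $1$-Lipschitz for $x\ge0$, so
\begin{equation}\label{eq:mu}
\bigl|\tau\ln(1+\mu_v)-y_v\bigr|\le\frac{\tau}{Q}\le\frac1{q^3}.
\end{equation}
Moreover, $\mu_v\le\exp(1/(\tau q))-1+1/Q\le2/(\tau q)$.

Put $r=\lceil12N/(\tau q)+\log_2(2\tau)\rceil$.
For every set $J\subseteq V(\Gamma)$ with $|J|\le r$, independent or not, create
\[
|L|\cdot Q^r\prod_{v\in J}\mu_v=|L|\cdot Q^{r-|J|}\prod_{v\in J}u_v
\]
right vertices with label $J$.
The vertices with the empty label belong to every $Y_S$, and there are at least $|L|$ of them.
As $X_S$ also contains the vertices of $L$ with the empty label, property~2 follows.

The sum of $\prod_{v\in J}\mu_v$ over all sets $J$ disjoint from $S$ equals $\prod_{v\notin S}(1+\mu_v)$, which is at least $1$.
By~\eqref{eq:tail}, the sets of size greater than $r$ contribute at most $2^{-r}\le1/(2\tau)$.
Hence
\[
1-\frac1{2\tau}\le\frac{|Y_S|}{|L|\,Q^r\prod_{v\notin S}(1+\mu_v)}\le1.
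\]
Bernoulli's inequality gives $(1-1/(2\tau))^\tau\ge1/2$.
Using~\eqref{eq:mu}, we obtain
\begin{equation}\label{eq:right}
\Bigl|\tau\ln|Y_S|-\Bigl(\tau\ln(|L|Q^r)+\sum_{v\notin S}y_v\Bigr)\Bigr|\le\frac{N}{q^3}+\ln2.
\end{equation}

\subparagraph{Size and running time.}
We have $|L|\le q^\ell(1+1/q)^N$ and $|R|\le|L|\,Q^r\exp(2N/q)$.
Here $\ell\ln q=\fO((N/q)\ln q)$, and
\[
r\ln Q\le\frac{12N}{q}\cdot\frac{\ln(2\tau q^3)}{\tau}+(\log_2\tau+2)\ln(2\tau q^3)=\fO\Bigl(\frac Nq\ln q\Bigr).
\]
The last step uses $\tau\ge1$ for the first term and $(\ln\tau)^2\le N^{2/3}\le N/q$ for the second.
There are at most $q^\ell(1+1/q)^N$ candidate labels to enumerate on the left, and at most $Q^r(1+1/Q)^N$ on the right.
Thus both the size of $G$ and the time to construct it are $\exp(\fO((N/q)\ln q))$.

\subparagraph{Correctness.}
Counting the edges inside $S$, outside $S$ and across the cut shows that
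\[
e(S)+\frac12\sum_{v\notin S}\deg(v)=|E(\Gamma)|-\frac12\cut(S).
\]
Adding~\eqref{eq:left} and~\eqref{eq:right}, we see that the $\tau$-value of $(X_S,Y_S)$ differs from $\Lambda+p^2\cut(S)/2$ by at most $(D^2+1)N/q^3+\ln4$.
Here
\[
\Lambda=\ell\ln q+\tau\ln(|L|Q^r)+N\ln(1+1/q)-p^2|E(\Gamma)|
\]
does not depend on $S$.

Compute a rational $M$ within distance $1$ of $\Lambda+p^2(c-\delta N/2)/2$.
Since $N\ge q^3$ and $q\ge q_0$, we have
\[
\frac{(D^2+1)N}{q^3}+\ln4+1\le\frac{(D^2+4)N}{q^3}\le g.
\]
So the $\tau$-value of $(X_S,Y_S)$ is within distance $g$ of
\[
M+\frac{p^2}{2}\Bigl(\cut(S)-c+\frac{\delta N}{2}\Bigr).
\]
Finally, $p\ge1/(2q)$ implies $p^2\delta N/4\ge2g$, and properties~3 and~4 follow.
\end{proof}

\section{Inapproximability of the homomorphism count}\label{sec:counting}

We now transfer the gap to homomorphism counts.
A no-instance has only bicliques of small value, but there may be $2^N$ maximal ones, and all of them contribute.
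This loss is shared among $k$ vertices of the pattern, while each vertex on its smaller side gains $g$.
The gap therefore survives once $k$ is a large enough multiple of $q^2$, however large $N$ is.

\begin{theorem}\label{thm:gap}
Let $(\Gamma,c)$ be an instance with $N$ vertices, and let $q$ be an integer with $q_0\le q\le N^{1/3}$.
Let $H$ be a $k$-spread graph with sides of sizes $a\le b\le\exp(N^{1/3})$, where $k\ge64q^2/\delta$.
Take $G$, $M$ and $g$ from \cref{thm:biclique} with $\tau=b/a$.
Then $\hom(H,G)\ge\exp(a(M+g))$ for a yes-instance, and $\hom(H,G)\le\exp(aM)$ for a no-instance.
\end{theorem}
\begin{proof}
We treat the two cases separately.

\subparagraph{$(\Gamma,c)$ is a yes-instance.}
Choose $S$ with $\cut(S)\ge c$.
Every map that sends the smaller side of $H$ into $X_S$ and the larger side into $Y_S$ is a homomorphism.
By property~3, the number of these maps is
\[
|X_S|^a|Y_S|^b=\bigl(|X_S|\,|Y_S|^\tau\bigr)^a\ge\exp(a(M+g)).
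\]

\subparagraph{$(\Gamma,c)$ is a no-instance.}
Put $d=k\tau$.
As $K_{k,d}$ is connected and $G$ is bipartite, a homomorphism between them sends one side of $K_{k,d}$ into $L$ and the other into $R$.
Its image is a biclique, and by property~1 it lies in some $(X_S,Y_S)$.
Consequently,
\begin{equation}\label{eq:no}
\hom(K_{k,d},G)\le\sum_S\bigl(|X_S|^k|Y_S|^d+|X_S|^d|Y_S|^k\bigr)\le2\sum_S|X_S|^k|Y_S|^d\le2^{N+1}\exp(k(M-g)).
\end{equation}
The second inequality uses $k\le d$ and property~2, and the third uses property~4.

The assumption on $k$ gives $kg\ge2N\ge(N+1)\ln2$.
Thus $\hom(K_{k,d},G)\le\exp(kM)$, and \cref{lem:compare} yields $\hom(H,G)\le\exp(aM)$.
\end{proof}

It remains to choose the parameters.
We take $k$ to be a very small power of $N$.
Then even a factor $2^{k^{\fO(1)}}$ in the running time is harmless, while the target has only $\exp(N^{1-\Omega(1)})$ vertices.

\mainresult*
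\begin{proof}
Suppose that such an algorithm exists.
Choose a positive integer $C$ such that, for large $k$, the algorithm runs in time $2^{k^C}n^{\fO(k^\alpha)}$, and $2^{k^C}$ bounds both the size of $H_k$ and the time to construct it.
Fix a rational $\theta$ with
\[
\alpha<\theta<\min\{1/2,\,1-\beta\}.
\]

Given a formula with $s$ clauses, apply \cref{thm:pcp} to obtain an instance $(\Gamma,c)$ with $N$ vertices.
If $N$ is below a suitable constant, we solve the instance by exhaustive search.
Otherwise, put
\[
k=\lceil N^{1/(4C)}\rceil\qquad\text{and}\qquad q=\lceil k^\theta\rceil.
\]
For large $N$, we have $q_0\le q\le N^{1/3}$ and $|V(H_k)|\le2^{k^C}\le\exp(N^{1/3})$.
Since $\theta<1/2$, we also have $k\ge64q^2/\delta$.
Hence \cref{thm:gap} applies to $H_k$.
We construct $H_k$, $G$ and $M$, and run the assumed algorithm once.

Write $a=a_k$ and $n=|V(G)|$.
The logarithm of the approximation factor is
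\[
a\,k^{\beta-1}\ln n=\fO\Bigl(a\,k^{\beta-1}\frac Nq\ln q\Bigr)=ag\cdot\fO\bigl(k^{\beta-1}q\ln q\bigr).
\]
This is at most $ag/4$ for large $N$, because $\theta<1-\beta$.
So with probability at least $2/3$, the output is at least $\exp(a(M+3g/4))$ on a yes-instance and at most $\exp(a(M+g/4))$ on a no-instance.
We can therefore decide whether the formula is satisfiable.

Apart from the polynomial-time reduction of \cref{thm:pcp}, the total running time is
\[
2^{\fO(k^C)}\cdot\exp\Bigl(\fO\Bigl(k^\alpha\frac Nq\ln q\Bigr)\Bigr)=\exp\Bigl(\fO\bigl(N^{1/4}+Nk^{\alpha-\theta}\ln k\bigr)\Bigr)=2^{\fO(N^{1-\eta})},
\]
where $\eta=(\theta-\alpha)/(8C)>0$.
Since $N\le s\cdot(\log s)^{\fO(1)}$, this is $2^{\fO(s^{1-\eta/2})}$, contradicting SH.
\end{proof}

We close by noting that the same time bound applies to sampling an almost uniform homomorphism from $K_{k,k}$.
Given a sample, let $S$ be the union of the labels of its left vertices.
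By the computation in~\eqref{eq:no}, at most $\exp(kM)$ homomorphisms lead to a set with $\cut(S)\le c-\delta N$.
On a yes-instance, these form at most an $\exp(-kg)$ fraction of all homomorphisms, so the sample exhibits a cut that no no-instance has.

\end{document}
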